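# Sharp FDR bounds for hierarchical Benjamini–Hochberg testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the worst-case false discovery rate (FDR) of the hierarchical procedure of Yekutieli (2008), which applies the Benjamini–Hochberg procedure at level $q$ to each family of a tree whose parent has been rejected. Its known guarantee, $2.88\,q$, rests on a numerically evaluated constant and on a shape condition on the non-null $p$-values. Under the same assumptions, we prove that the FDR is at most $31q/11$ and that this constant is optimal. For the outer nodes of a tree of depth $L$, we replace $2.88\,Lq$ by $(2L+1/4)q$, with an optimal leading constant. We then show that no bound linear in $q$ survives without the shape condition: for independent $p$-values the worst case is asymptotic to $\sqrt q$, and discrete permutation-type $p$-values attain this rate. Under positive dependence the worst case is $1$. A step-down variant has FDR at most $2q/(1-q)$ under independence alone.

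## 1. Introduction

A hierarchical testing procedure takes null hypotheses arranged in a tree and examines the children of a hypothesis only if that hypothesis has been rejected. In the procedure of Yekutieli (2008), each family of siblings reached in this way is tested by the step-up procedure of Benjamini and Hochberg (1995), or BH, at a common level $q$. No correction is made for the number of families or for their selection. The method is implemented in standard software (Sankaran and Holmes, 2014). Its discoveries are reported together, so one needs to know the false discovery rate (FDR) of the pooled list.

Yekutieli assumed that the $p$-values are independent, that the null ones are uniform, and that each non-null distribution function $G$ is *star-shaped*, meaning that $G(t)/t$ is nonincreasing. He bounded the FDR of the whole tree by $2\delta^*q$, and that of the outer nodes of a tree of depth $L$ by $2L\delta^*q$. The constant $\delta^*$ was assessed numerically to be below $1.44$. This leaves two questions: what are the best constants, and what remains true for general valid $p$-values?

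We answer both by reducing them to a question about one family: how many rejections are lost when a null $p$-value is raised from $0$ to $1$? For star-shaped distributions, the loss is governed by Ramanujan's $Q$-function. In general, a single null $p$-value can decide the rejection of a whole group of hypotheses, and this changes the order of the FDR. We obtain the following results:

- under Yekutieli's assumptions, the best constant for the whole tree is $31/11$, and the best constant in his data-dependent bound is $128/89=1.438\ldots$;
- under the same assumptions, the outer-node FDR is at most $(2L+1/4)q$, and the factor $2$ is optimal;
- for independent $p$-values with arbitrary non-null distributions, the worst-case FDR is $\sqrt q+O(q)$, and it already exceeds $2.88\,q$ at $q=0.05$;
- for Gaussian statistics with any fixed positive correlation within families, the worst-case FDR is $1$;
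- replacing step-up by step-down gives the asymptotically sharp bound $2q/(1-q)$ with no shape condition.

All the bounds hold for every $q$. Except in the dependent case, the upper and lower bounds match only as $q\to0$, and we do not compute the exact supremum at a fixed level. The first result is numerically close to $2.88$, and its interest is that the constant is optimal. The others change the guarantee substantially.

Section 2 introduces the framework and two propositions that carry upper and lower bounds from one family to a tree. Section 3 studies a single family, and Section 4 proves the results listed above. Section 5 relates them to earlier work. Two technical lemmas are proved in the appendix.

## 2. From one family to the whole tree

### 2.1. Preliminaries and notations

Fix $q\in(0,1)$ and a finite tree with root $o$ and depth $L$. Each vertex $h\ne o$ carries a null hypothesis and a $p$-value $p_h\in[0,1]$. The set of true nulls is $\mathcal H_0$, and we always assume that
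$$\mathbb P(p_h\le t)\le t\qquad(h\in\mathcal H_0,\ t\ge0).$$
If a vertex $a$ has children, they form the *family* $F_a$, of size $m_a$.

A set $S\subset F_a$ is *self-consistent* if $p_h\le q|S|/m_a$ for all $h\in S$. The BH rejection set $S_a$ is the largest self-consistent set (Blanchard and Roquain, 2008, Section 3.1). Writing $s_a=|S_a|$, we have $S_a=\{h\in F_a:p_h\le qs_a/m_a\}$. We define $S_a$ for every family, whether it is tested or not.

**Definition 2.1** (Hierarchical procedure). The family $F_o$ is tested. When $F_a$ is tested, the hypotheses in $S_a$ are rejected and the families of their children are tested. We denote by $A$ the set of vertices $a$ such that $F_a$ is tested, and by $R$ the set of rejected hypotheses.

**Definition 2.2** (Error rates). Let $O\subset R$ be the set of rejected hypotheses with no rejected child. The *full-tree* and *outer-node* FDR are
$$\mathrm{FDR}=\mathbb E\left[\frac{|R\cap\mathcal H_0|}{|R|\vee1}\right],\qquad \mathrm{FDR}_{\rm out}=\mathbb E\left[\frac{|O\cap\mathcal H_0|}{|O|\vee1}\right].$$

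Decreasing a $p$-value can only enlarge the sets $S_a$, $A$ and $R$. The event $\{a\in A\}$ depends only on $p$-values outside $F_a$. Every element of $A$ other than $o$ is rejected, so
$$\sum_{a\in A}s_a=|R|,\qquad |A|\le|R|+1.\tag{1}$$

A superscript $h$ indicates that $p_h$ has been replaced by $0$, and a superscript $-h$ that it has been replaced by $1$. A product containing a vanishing indicator is zero, even if another factor is undefined.

### 2.2. Upper bounds

We start from a standard leave-one-out property (see, e.g., Ferreira and Zwinderman, 2006).

**Lemma 2.3.** *Let $h\in F_a$. Then $h\in S_a$ if and only if $p_h\le qs_a^h/m_a$. In that case $S_a=S_a^h$, and otherwise $S_a=S_a^{-h}$.*

*Proof.* By monotonicity, $S_a^{-h}\subset S_a\subset S_a^h$. Hence $h\in S_a$ implies $p_h\le qs_a^h/m_a$. If this inequality holds, then $S_a^h$ is self-consistent for the original $p$-values, so $S_a=S_a^h\ni h$. If $h\notin S_a$, then $S_a$ remains self-consistent when $p_h$ is raised to $1$, so $S_a=S_a^{-h}$. ∎

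Suppose that the $p$-values are independent. Let $h\in F_a\cap\mathcal H_0$, and let $W\ge0$ be a function of the BH sets of all the families. Applying Lemma 2.3 and integrating over $p_h$ gives
$$\mathbb E\big[\mathbf 1\{h\in R\}\,W\big]\le\frac q{m_a}\,\mathbb E\big[\mathbf 1\{a\in A\}\,s_a^h\,W^h\big],\tag{2}$$
with equality if $p_h$ is uniform.

The right-hand side involves $s_a^h$, while (1) controls only the observed counts $s_a$. The following condition compares them.

**Definition 2.4** (Retention condition). A family $F_a$ satisfies $\mathbf{RC}(c,d)$ if, for every $h\in F_a\cap\mathcal H_0$, almost surely
$$s_a^h\le c\,\mathbb E\big[s_a^{-h}\mid S_a^h\big]+d .$$

**Proposition 2.5.** *Let $c\ge d\ge0$. If the $p$-values are independent and every family satisfies $\mathbf{RC}(c,d)$, then*
$$\mathrm{FDR}\le q\,\mathbb E\left[\frac{c|R|+d|A|}{|R|+1}\right]\le(c+d)\,q .$$

*Proof.* Fix $h\in F_a\cap\mathcal H_0$. Both $\mathbf 1\{a\in A\}$ and $R^h$ are determined by $S_a^h$ and the $p$-values outside $F_a$, and the latter are independent of $F_a$. Thus (2) and $\mathbf{RC}(c,d)$ give
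$$\mathbb E\left[\frac{\mathbf 1\{h\in R\}}{|R|}\right]\le\frac q{m_a}\,\mathbb E\left[\mathbf 1\{a\in A\}\,\frac{c\,s_a^{-h}+d}{|R^h|}\right].$$
We claim that, on $\{a\in A\}$,
$$\frac{c\,s_a^{-h}+d}{|R^h|}\le\frac{c\,s_a+d}{|R|+1}.$$
If $h\notin R$, this holds because $s_a^{-h}=s_a$ and $R^h\supset R\cup\{h\}$. If $h\in R$, then $R^h=R$ and $s_a^{-h}\le s_a-1$. Put $y=cs_a+d$. Since $s_a\le|R|$ and $d\le c$, we have $y\le c(|R|+1)$, which is equivalent to $(y-c)/|R|\le y/(|R|+1)$. This proves the claim.

Now sum over the at most $m_a$ true nulls in $F_a$, then over $a$, and apply (1). ∎

### 2.3. Lower bounds

A *family model* specifies a family, its true nulls and the joint law of its $p$-values. Draw a model at random from a finite list and test the resulting family. Let $\mu_0$ and $\mu_1$ be the expected numbers of false and true discoveries.

**Proposition 2.6.** *If $\mu_1\ge1$, then trees built from independent families of the list, below a root family of non-null hypotheses, have a supremum FDR of at least $\mu_0/(\mu_0+\mu_1)$.*

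*Proof.* Give the root $N$ non-null children with a common deterministic $p$-value at most $q$. All of them are rejected. To each non-null vertex of depth less than $L$, attach a family whose model is drawn independently. Let all true nulls be leaves.

The $N$ subtrees below the root are independent and identically distributed. Each contains on average $n_L=\sum_{j=0}^{L-2}\mu_1^j$ tested families. By the law of large numbers, as $N\to\infty$,
$$\frac{|A|}N\to n_L,\qquad\frac{|R\cap\mathcal H_0|}N\to\mu_0n_L,\qquad\frac{|R|}N\to1+(\mu_0+\mu_1)n_L\tag{3}$$
in probability. By bounded convergence, the FDR averaged over the choice of models tends to
$$\frac{\mu_0n_L}{1+(\mu_0+\mu_1)n_L}.$$
For each $N$, some fixed choice of models has an FDR at least equal to the average. Finally, let $L\to\infty$ and use $n_L\ge L-1$. ∎

**Remark 2.7** (Logical relations). Our upper bounds assume no relation between a hypothesis and its children. Every family used in our lower bounds contains a non-null hypothesis and has a non-null parent. These examples therefore remain valid when each parent is required to be the intersection of its children.

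## 3. Study of a single family

### 3.1. Star-shaped distributions

For $r\ge1$, place $r-1$ independent uniform points in $[0,r]$. Let $K_r$ be the largest $k\in\{0,\dots,r-1\}$ such that at least $k$ of them lie in $[0,k]$. Define Ramanujan's function
$$Q(r)=\sum_{j=1}^r\ \prod_{i=1}^{j-1}\Big(1-\frac ir\Big).$$

**Lemma 3.1.** *We have $\mathbb EK_r=r-Q(r)$. In particular,*
$$\mathbb EK_2=\tfrac12,\qquad\mathbb EK_3=\tfrac{10}9,\qquad\mathbb EK_4=\tfrac{57}{32}.$$
*Moreover, for every $r\ge1$:*

*(i) $r\le\frac{18}{11}\,\mathbb EK_r+\frac{13}{11}$;*

*(ii) $r\le\frac{128}{89}\,(\mathbb EK_r+1)$;*

*(iii) $r\le2+\frac94\,\mathbb E(K_r-1)_+$.*

The proof is given in Appendix A. The next proposition shows that $K_r$ describes the least favorable case.

**Proposition 3.2.** *Suppose that the $p$-values in $F_a$ are independent and have star-shaped distribution functions. Let $h\in F_a$. Conditionally on $S_a^h=S$, the variable $s_a^{-h}$ is stochastically at least as large as $K_{|S|}$. Hence $F_a$ satisfies $\mathbf{RC}(\frac{18}{11},\frac{13}{11})$ and $\mathbf{RC}(\frac{128}{89},\frac{128}{89})$.*

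*Proof.* Put $r=|S|$ and $\tau=qr/m_a$. The event $\{S_a^h=S\}$ holds exactly when the following two conditions hold:

- $p_g\le\tau$ for every $g\in S\setminus\{h\}$;
- $p_g>\tau$ for every $g\in F_a\setminus S$, and $r+|\{g\in F_a\setminus S:p_g\le qk/m_a\}|<k$ for all $r<k\le m_a$.

The second condition involves only $p$-values outside $S$. Given $S_a^h=S$, the variables $p_g$, $g\in S\setminus\{h\}$, are therefore independent, each conditioned to be at most $\tau$. If $G_g$ is the distribution function of $p_g$, then
$$\mathbb P(p_g\le t\mid p_g\le\tau)=\frac{G_g(t)}{G_g(\tau)}\ge\frac t\tau\qquad(0<t\le\tau).$$
So the $r-1$ variables $m_ap_g/q$ can be coupled below independent uniform variables on $[0,r]$. In this coupling, at least $K_r$ of the corresponding $p$-values are at most $qK_r/m_a$, which gives $s_a^{-h}\ge K_r$. The last assertion follows from Lemma 3.1. ∎

### 3.2. Arbitrary distributions

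Without a shape condition, $s_a^h$ can be large while $s_a^{-h}=0$. We will then rely on the true nulls alone, through the following bound.

**Lemma 3.3.** *Let $p_1,\dots,p_n$ be independent, with $\mathbb P(p_g\le t)\le t$ for all $t\ge0$. Let $\gamma>0$ satisfy $n\gamma\le x<1$, and put*
$$J=\max\big\{j\ge1:\ 1+|\{g:p_g\le\gamma j\}|\ge j\big\}.$$
*Then $\mathbb EJ\le(1-x)^{-2}$.*

Expectations of this type were computed for uniform $p$-values by Finner and Roters (2002). Appendix B gives a direct proof.

## 4. Applications

We call *Assumption* **Y** the requirement that the $p$-values are independent, the null ones are uniform, and the non-null ones have star-shaped distribution functions. It covers, for instance, all non-null $p$-values with a nonincreasing density.

### 4.1. The full-tree FDR under Assumption Y

**Theorem 4.1.** *Over all trees and distributions satisfying Assumption* **Y**,
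$$\frac{31q}{11+93q}\le\sup\mathrm{FDR}\le\frac{31q}{11}.$$
*Moreover, under this assumption,*
$$\mathrm{FDR}\le\frac{128}{89}\,q\;\mathbb E\left[\frac{|R|+|A|}{|R|+1}\right].\tag{4}$$
*Neither $31/11$ nor $128/89$ can be replaced by a smaller constant valid for all $q$.*

*Proof.* The upper bounds follow from Propositions 2.5 and 3.2.

For the lower bounds, let $\mathcal M_r$ be a family of $m\ge r$ independent $p$-values, of which $r-1$ are non-null and uniform on $[0,qr/m]$, and the others are null and uniform on $[0,1]$. This model satisfies Assumption **Y**. For each true null $h$ we have $s^h\ge r$. The equality case of (2), applied to this one family with $W=1$, gives
$$\mu_0\ge qr\,\frac{m-r+1}m .$$
If all null $p$-values are set to $1$, the number of discoveries has the law of $K_r$. Restoring them can only add true discoveries. It adds at most $r-1$, and it adds none unless a true null is rejected, by Lemma 2.3. Hence
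$$\mathbb EK_r\le\mu_1\le\mathbb EK_r+(r-1)\mu_0 .$$

Choose $\mathcal M_2$ with probability $2/11$ and $\mathcal M_3$ with probability $9/11$. Since $\frac2{11}\cdot\frac12+\frac9{11}\cdot\frac{10}9=1$, this mixture satisfies
$$1\le\mu_1\le1+2\mu_0,\qquad\mu_0\ge\frac{31q}{11}\cdot\frac{m-2}m .$$
Proposition 2.6, with root $p$-values equal to $0$, gives $\sup\mathrm{FDR}\ge\mu_0/(1+3\mu_0)$. Letting $m\to\infty$ proves the stated lower bound.

For the optimality of (4), use $\mathcal M_4$ alone in the same construction. By (3), as $N\to\infty$ and then $L\to\infty$,
$$\frac{\mathrm{FDR}}{q\,\mathbb E[(|R|+|A|)/(|R|+1)]}\longrightarrow\frac{\mu_0}{q(1+\mu_0+\mu_1)}\ge\frac{\mu_0}{q\,(89/32+4\mu_0)} .$$
The lower limit of the last expression as $m\to\infty$ is at least $4/(89/32+16q)$. This tends to $128/89$ as $q\to0$. ∎

**Remark 4.2** (Why the constants differ). Combining (4) with (1) gives only $256q/89$. Near equality in (4) requires families of type $\mathcal M_4$, which make $57/32$ discoveries on average. Near equality in $|A|\le|R|+1$ requires an average of one discovery per family. The two requirements are incompatible, and the extremal tree mixes the two types whose averages lie on either side of one.

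### 4.2. Outer nodes

**Theorem 4.3.** *Over all trees of depth at most $L$ and distributions satisfying Assumption* **Y**,
$$\frac{2(L-1)q}{1+2(L-1)q}\le\sup\mathrm{FDR}_{\rm out}\le\Big(2L+\frac14\Big)q .$$

*Proof.* If $R\ne\emptyset$, then $O$ is the set of leaves of the tree $R\cup\{o\}$. Counting its leaves, and covering it by the paths from the root to these leaves, gives
$$\sum_{a\in A}(s_a-1)_+=|O|-1,\qquad|A|\le1+(L-1)|O|.\tag{5}$$
Also, $|O|$ cannot decrease when $R$ is enlarged, since distinct outer nodes have disjoint sets of descendants. In particular $|O^h|\ge|O|\vee1$ whenever $h\in F_a$ and $a\in A$.

Use $O\subset R$ and apply (2) with $W=1/|O|$. Then condition as in the proof of Proposition 2.5, using Proposition 3.2 and Lemma 3.1(iii). This gives
$$\begin{aligned}\mathrm{FDR}_{\rm out}&\le\sum_a\sum_{h\in F_a\cap\mathcal H_0}\frac q{m_a}\,\mathbb E\left[\mathbf 1\{a\in A\}\frac{2+\frac94(s_a^{-h}-1)_+}{|O^h|}\right]\\&\le q\,\mathbb E\left[\frac{2|A|+\frac94\sum_{a\in A}(s_a-1)_+}{|O|\vee1}\right].\end{aligned}$$
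The last ratio equals $2$ when $R=\emptyset$. Otherwise it is at most $2L+1/4$, by (5).

For the lower bound, use the construction of Proposition 2.6 at depth $L$. Let each family contain one non-null $p$-value equal to $0$ and $m-1$ independent uniform null $p$-values. Then $\mu_1=1$ and $\mu_0\ge2q(m-1)/m$. Exactly $N$ true discoveries are outer nodes, and so is every false discovery. By (3), $\mathrm{FDR}_{\rm out}$ tends to $(L-1)\mu_0/(1+(L-1)\mu_0)$ as $N\to\infty$. Let $m\to\infty$. ∎

### 4.3. Independent $p$-values with arbitrary distributions

We now keep independence and drop all conditions on the marginal distributions, except validity of the null $p$-values.

**Theorem 4.4.** *Over all trees and independent $p$-values,*
$$\frac{\sqrt q}{1+3\sqrt q}\le\sup\mathrm{FDR}\le\frac{\sqrt q+2q}{1-q}.$$
*The lower bound also holds if, for some integer $B$ depending on $q$, the null $p$-values are uniform on $\{1/B,2/B,\dots,1\}$ and the non-null ones equal $1/B$.*

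*Proof of the upper bound.* Fix $\theta>q$ and put $V_a=|S_a\cap\mathcal H_0|$. By (1),
$$\frac{|R\cap\mathcal H_0|}{|R|\vee1}\le\theta+\sum_a\ \sum_{h\in F_a\cap\mathcal H_0}\frac{\mathbf 1\{h\in R\}}{|R|}\Big(1-\frac{\theta s_a}{V_a}\Big)_+ .\tag{6}$$
Denote by $T_h$ the expectation of the term indexed by $h$. By (2),
$$T_h\le\frac q{m_a}\,\mathbb E\left[\frac{\mathbf 1\{a\in A\}}{|R^h|}\;s_a^h\Big(1-\frac{\theta s_a^h}{V_a^h}\Big)_+\right].$$
For positive $r$ and $v$, the quantity $r(1-\theta r/v)_+$ is at most $v/(4\theta)$, and it vanishes unless $r<v/\theta$.

Let $J_h$ be the variable of Lemma 3.3, computed from the true nulls in $F_a\setminus\{h\}$ with $\gamma=q/(\theta m_a)$ and $x=q/\theta$. If $s_a^h<V_a^h/\theta$, then the $V_a^h-1$ other true nulls in $S_a^h$ have $p$-values at most $\gamma V_a^h$. Hence $J_h\ge V_a^h$ in that case, and
$$T_h\le\frac q{4\theta m_a}\,\mathbb E\left[\frac{\mathbf 1\{a\in A\}\,J_h}{|R^h|}\right].$$

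Condition on the $p$-values outside $F_a$, with $a\in A$. As functions of the $p$-values in $F_a\setminus\{h\}$, the variable $J_h$ is nonincreasing and $1/|R^h|$ is nondecreasing. By Harris' (1960) inequality, two such functions of independent variables have nonpositive covariance. Together with Lemma 3.3, this yields
$$T_h\le\frac q{4\theta m_a(1-q/\theta)^2}\,\mathbb E\left[\frac{\mathbf 1\{a\in A\}}{|R^h|}\right].$$
The event $\{p_h>q\}$ has probability at least $1-q$ and is independent of the variable inside the last expectation. On its intersection with $\{a\in A\}$, we have $h\notin R$ and $|R^h|\ge|R|+1$. Therefore
$$\mathbb E\left[\frac{\mathbf 1\{a\in A\}}{|R^h|}\right]\le\frac1{1-q}\,\mathbb E\left[\frac{\mathbf 1\{a\in A\}}{|R|+1}\right].$$
Summing in (6) and using (1), we obtain
$$\mathrm{FDR}\le\theta+\frac{q\,\theta}{4(1-q)(\theta-q)^2}.$$
For $\theta=q+\sqrt q/2$, the right-hand side equals $\theta+\theta/(1-q)$, which is at most $(\sqrt q+2q)/(1-q)$. ∎

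*Proof of the lower bound.* Let $k$ be an integer such that
$$(k-1)(1-e^{-qk})>1.\tag{7}$$
For large $B$, take a family of size $m=\lfloor qkB\rfloor$. Let it contain $k-1$ non-null $p$-values equal to $1/B$, and let the others be independent, null and uniform on $\{1/B,\dots,1\}$. Then
$$\frac{q(k-1)}m<\frac1B\le\frac{qk}m .$$
By the left inequality, a nonempty rejection set has at least $k$ elements. It thus contains a true null, and $\mu_1\le(k-1)\mu_0$. By the right inequality, all the non-nulls are rejected as soon as one null $p$-value equals $1/B$. The probability of this event tends to $1-e^{-qk}$ as $B\to\infty$, so (7) gives $\mu_1\ge1$ for large $B$.

Proposition 2.6, with root $p$-values equal to $1/B$, now gives $\sup\mathrm{FDR}\ge1/k$. Since $1-e^{-u}\ge u/(1+u)$, condition (7) holds whenever $qk(k-2)>1$. We may therefore take $k=\lceil q^{-1/2}\rceil+2\le q^{-1/2}+3$. ∎

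**Remark 4.5** (Permutation tests). The distributions in this lower bound are those of Monte Carlo permutation $p$-values with $B-1$ resamples, when the non-null effects are strong enough to reach the smallest attainable value. For $q=0.05$, condition (7) holds with $k=6$, so the supremum is at least $1/6$, whereas $2.88\,q=0.144$. For $q=0.01$, it holds with $k=11$, giving $1/11$ against $0.0288$.

### 4.4. Positive dependence

In a single family, BH controls the FDR for one-sided Gaussian tests with nonnegative correlations (Benjamini and Yekutieli, 2001). No nontrivial bound survives pooling.

**Proposition 4.6.** *Fix $q,\rho\in(0,1)$. Suppose that different families are independent, and that the null $p$-values within a family are one-sided $p$-values of standard Gaussian statistics with common correlation $\rho$. Then $\sup\mathrm{FDR}=1$, even over trees of depth two.*

*Proof.* Take a family with one non-null $p$-value equal to $0$ and $m-1$ null statistics $\sqrt\rho\,Z+\sqrt{1-\rho}\,\varepsilon_h$, where $Z$ and the $\varepsilon_h$ are independent standard Gaussian variables. There is a $z_0$ such that $\mathbb P(p_h\le q/2\mid Z)\ge3/4$ on $\{Z>z_0\}$. Conditionally on this event, with probability tending to one as $m\to\infty$, at least $m/2$ null $p$-values are at most $q/2$. These are then all rejected. Thus $\mu_0\to\infty$, while $\mu_1=1$. By (3) with $L=2$, the FDR can approach $\mu_0/(2+\mu_0)$, which tends to $1$. ∎

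### 4.5. A step-down variant

The example behind Theorem 4.4 relies on BH passing over failed comparisons at small ranks. To prevent this, redefine $s_a$ as the largest $k\le m_a$ such that
$$|\{h\in F_a:p_h\le qj/m_a\}|\ge j\quad\text{for every }j\le k,$$
and put $S_a=\{h\in F_a:p_h\le qs_a/m_a\}$. This is the linear step-down procedure. It satisfies $|S_a|=s_a$, and both monotonicity and (1) continue to hold.

**Theorem 4.7.** *For the hierarchical step-down procedure, over all trees and independent $p$-values,*
$$\frac{2q}{1+2q}\le\sup\mathrm{FDR}\le\frac{2q}{1-q}.$$

*Proof.* Let $h\in F_a\cap\mathcal H_0$. If $p_h>q(s_a^{-h}+1)/m_a$, the comparison at rank $s_a^{-h}+1$ fails, as it does when $p_h=1$, and $h$ is not rejected. Thus $h\in R$ implies $p_h\le q(s_a^{-h}+1)/m_a$. It also implies $|R|\ge|R^{-h}|+1$. Integrating over $p_h$ gives
$$\mathbb E\left[\frac{\mathbf 1\{h\in R\}}{|R|}\right]\le\frac q{m_a}\,\mathbb E\left[\mathbf 1\{a\in A\}\frac{s_a^{-h}+1}{|R^{-h}|+1}\right]\le\frac q{m_a(1-q)}\,\mathbb E\left[\mathbf 1\{a\in A\}\frac{s_a+1}{|R|+1}\right].$$
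For the second inequality, we used that $s_a^{-h}=s_a$ and $R^{-h}=R$ on $\{p_h>q\}$. This event has probability at least $1-q$ and is independent of the other $p$-values. Summing and applying (1) proves the upper bound.

The proof of Proposition 2.6 applies unchanged when the root $p$-values are $0$. The family used in the proof of Theorem 4.3 still has $\mu_1=1$ and $\mu_0\ge2q(m-1)/m$ under step-down testing. Letting $m\to\infty$ gives the lower bound. ∎

In particular, the choice $q=\alpha/(2+\alpha)$ controls the full-tree FDR at level $\alpha$ for all independent valid $p$-values, including discrete ones.

## 5. Discussion and conclusion

### 5.1. Connection with other works

The closest work is that of Yekutieli (2008). The procedure, the two error rates and Assumption **Y** are his. So is the idea of comparing the rejections obtained with a null $p$-value set to zero with the observed rejections plus one. His comparison corresponds to $c=d$ in Definition 2.4, and Theorem 4.1 identifies its best constant as $128/89$, in agreement with his numerical value. Allowing $c\ne d$ gives the optimal full-tree constant, and the nonlinear comparison in Lemma 3.1(iii) gives the outer-node bound. Theorem 4.4 uses a different argument, since no comparison with bounded constants is then available.

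Other methods change the thresholds used in the tree. Lynch and Guo (2016) use critical values that depend on its structure and obtain FDR control under several dependence assumptions. Benjamini and Bogomolov (2014) and Bogomolov et al. (2021) lower the level in selected families and control averages of error proportions over those families. Our results describe what is guaranteed when the level is the same in every family.

Efron (2008) asked when separate FDR analyses may be combined. The first inequality in Proposition 2.5 also holds, with the same proof, when $A$ is a fixed collection of $M$ families. Under Assumption **Y**, the pooled FDR of $M$ separate BH analyses is therefore at most
$$q\,\mathbb E\left[\frac{18|R|+13M}{11(|R|+1)}\right].$$

### 5.2. Conclusion

As $q\to0$, the worst-case full-tree FDR of the hierarchical BH procedure is asymptotic to $31q/11$ under Assumption **Y**, and to $\sqrt q$ under independence alone. It equals $1$ under positive dependence. The shape condition is thus essential to the usual guarantee, and the step-down variant removes the need for it.

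Two questions remain. One is the exact supremum at a fixed level. The other concerns trees in which the $p$-value of a parent is computed from those of its children, a form of dependence that our upper bounds do not cover.

## Appendix A. Proof of Lemma 3.1

The event $\{K_r=k\}$ requires exactly $k$ points in $[0,k]$. Given this, the remaining $n=r-1-k$ points are independent and uniform on $(k,r]$. After rescaling to $[0,1]$, they must produce no BH rejection at level $n/(r-k)$. For independent uniform $p$-values, the probability of a BH rejection equals the level (Simes, 1986). The probability of no rejection is therefore $1/(r-k)$, which is also correct when $n=0$. Hence, with $0^0=1$,
$$\mathbb P(K_r=k)=\binom{r-1}k\Big(\frac kr\Big)^k\Big(1-\frac kr\Big)^{r-1-k}\frac1{r-k}.$$
In particular $\mathbb P(K_r=0)=1/r$.

We use Cauchy's form of Abel's identity (Riordan, 1968, Section 1.5):
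$$\sum_{k=0}^n\binom nk(x+k)^k(y+n-k)^{n-k}=\sum_{j=0}^n\frac{n!}{(n-j)!}(x+y+n)^{n-j}.$$
Taking $n=r-1$, $x=0$, $y=1$ and dividing by $r^{r-1}$ gives $\mathbb E(r-K_r)=Q(r)$. It follows that $\mathbb E(K_r-1)_+=r-Q(r)-1+1/r$. The three inequalities of the lemma are thus equivalent to
$$\text{(i) }\ Q(r)\le\frac{7r+13}{18},\qquad\text{(ii) }\ Q(r)\le1+\frac{39r}{128},\qquad\text{(iii) }\ Q(r)\le\frac{5r-1}9+\frac1r .$$

The first values of $Q$ are
$$Q(1)=1,\qquad Q(2)=\tfrac32,\qquad Q(3)=\tfrac{17}9,\qquad Q(4)=\tfrac{71}{32}.$$
They satisfy all three inequalities, with equality in (i) and (iii) at $r=2,3$ and in (ii) at $r=4$. For $r\ge5$, the right-hand side of (ii) is the smallest of the three, so it remains to prove (ii). The cases $5\le r\le9$ follow from the table.

| $r$ | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|
| $Q(r)$, rounded up | 2.511 | 2.775 | 3.019 | 3.246 | 3.459 |
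| $1+39r/128$, rounded down | 2.523 | 2.828 | 3.132 | 3.437 | 3.742 |

For larger $r$, put $u_j=\prod_{i=1}^{j-1}(1-i/r)$. Then $u_j-u_{j+1}=ju_j/r$ and $u_{r+1}=0$, so $\sum_{j=1}^rju_j=r$. Let $M$ be an integer-valued variable with $\mathbb P(M\ge j)=u_j$. It satisfies $\mathbb EM=Q(r)$ and $\mathbb E[M(M+1)]=2r$. By Jensen's inequality,
$$Q(r)\,(Q(r)+1)\le2r .$$
With $y=1+39r/128$, we have
$$y(y+1)-2r=2-\frac{139}{128}\,r+\Big(\frac{39}{128}\Big)^2r^2 .$$
This is positive at $r=10$ and increasing for $r\ge10$. Hence $Q(r)\le y$ for all $r\ge10$. ∎

## Appendix B. Proof of Lemma 3.3

For an integer $i\ge1$, put
$$J_i=\max\{j\ge1:\ i+|\{g:p_g\le\gamma j\}|\ge j\}.$$
We prove by induction on $n$ that, for all $i\ge1$,
$$\mathbb EJ_i\le\frac i{1-x}+\frac x{(1-x)^2}.$$
The case $i=1$ is the statement of the lemma.

For $n=0$ we have $J_i=i$. For $n\ge1$, maximality gives $J_i=i+|\{g:p_g\le\gamma J_i\}|$. Let $J_i^g\ge J_i$ be the value obtained by setting $p_g$ to $0$. It is independent of $p_g$, and it equals the variable $J_{i+1}$ computed from the other $n-1$ $p$-values. Therefore
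$$\mathbb EJ_i\le i+\gamma\sum_{g=1}^n\mathbb EJ_i^g\le i+x\left(\frac{i+1}{1-x}+\frac x{(1-x)^2}\right)=\frac i{1-x}+\frac x{(1-x)^2}.\qquad∎$$

## References

Benjamini, Y. and Bogomolov, M. (2014). Selective inference on multiple families of hypotheses. *J. Roy. Statist. Soc. Ser. B* **76**, 297–318.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* **57**, 289–300.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29**, 1165–1188.

Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Statist.* **2**, 963–992.

Bogomolov, M., Peterson, C. B., Benjamini, Y. and Sabatti, C. (2021). Hypotheses on a tree: new error rates and testing strategies. *Biometrika* **108**, 575–590.

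Efron, B. (2008). Simultaneous inference: when should hypothesis testing problems be combined? *Ann. Appl. Statist.* **2**, 197–223.

Ferreira, J. A. and Zwinderman, A. H. (2006). On the Benjamini–Hochberg method. *Ann. Statist.* **34**, 1827–1849.

Finner, H. and Roters, M. (2002). Multiple hypotheses testing and expected number of type I errors. *Ann. Statist.* **30**, 220–238.

Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* **56**, 13–20.

Lynch, G. and Guo, W. (2016). On procedures controlling the FDR for testing hierarchically ordered hypotheses. arXiv:1612.04467.

Riordan, J. (1968). *Combinatorial Identities*. Wiley, New York.

Sankaran, K. and Holmes, S. (2014). structSSI: simultaneous and selective inference for grouped or hierarchically structured data. *J. Statist. Software* **59**(13), 1–21.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* **73**, 751–754.

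Yekutieli, D. (2008). Hierarchical false discovery rate-controlling methodology. *J. Amer. Statist. Assoc.* **103**, 309–316.
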